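\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Generalized Scalar Duffin-Kemmer-Petiau Electrodynamics\\ to all orders and beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalization of Generalized Scalar Duffin-Kemmer-Petiau Electrodynamics (GSDKP), known so far from one-loop calculations and a diagrammatic discussion at two loops, is established to all orders. Two counterterms suffice, both are one-loop exact, and the one that depends on the Podolsky mass $M$ acts on a single component of the DKP field. Next, for any number of open meson lines, all photon exchanges are summed and the ultraviolet cutoff is removed rigorously, in four dimensions and at every value of the coupling. The resulting quenched Green's functions exist for every non-real squared mass and have the renormalized series as their asymptotic expansion, with an $n!$ bound on the remainder. Lastly, the $M$-dependent divergence is shown to leave a non-perturbative trace. The renormalized quenched heat kernel grows as $\exp[(3\alpha M^2/8\pi)\,t\ln t]$, so the spectrum is unbounded below, with a doubly exponential tail whose rate is determined exactly.
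\end{abstract}

\section{Introduction}

The Duffin-Kemmer-Petiau (DKP) equation describes bosons by a first-order system of Dirac type \cite{DKP}. For minimally coupled spin $0$ particles it is physically equivalent to the Klein-Gordon-Fock equation \cite{FP}, and it needs only one interaction vertex. In exchange, some entries of its propagator do not decay at large momentum.

Bopp and Podolsky \cite{BP} added to Maxwell's Lagrangian a higher-derivative term that makes the photon propagator fall as $k^{-4}$. Lee and Wick \cite{LW} used the same mechanism to soften the divergences of QED. For Lee-Wick gauge theories with scalars, the power counting and a logarithmic mass divergence proportional to the squared heavy vector mass are discussed in \cite{GOW,CFFS}. In those models the scalar also has a higher-derivative kinetic term.

GSDKP couples the ordinary scalar DKP field to the Podolsky photon. Bufalo, Cardoso, Nogueira and Pimentel \cite{BCNP} quantized it and found a one-loop divergence of the meson self-energy proportional to $M^2$, like the one in the second-order formulation \cite{BPim}. They argued from two-loop diagrams that it stays under control, and stated that this was not a proof. The one-loop program was extended to the four-photon function in \cite{BCNP2,RC}, and \cite{RC} asks whether the cancellations seen there are general. We know of no all-order treatment of the model and of no non-perturbative construction.

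Three results are obtained here.
\begin{enumerate}
\item The full theory is ultraviolet finite to all orders with the two counterterms \eqref{ct}. Its renormalization group functions \eqref{rg} are exact.
\item In the quenched theory, where closed meson loops are omitted, the same mass counterterm removes the cutoff non-perturbatively, at any coupling and for all five DKP components. The limit obeys the remainder bound \eqref{gevrey}. The construction also allows all chains of one-loop bubbles in the photon lines.
\item The quenched propagator has the large proper-time behavior \eqref{growth} and the spectral tail \eqref{tail}, both with sharp constants.
\end{enumerate}

The first result uses standard power counting, adapted to the DKP matrices. The other two use Feynman's worldline representation \cite{Fey}, whose non-perturbative use in other models is discussed in \cite{GSV}. The positivity argument that removes the cutoff is due to Nelson and Varadhan \cite{NV}, and double stochastic integrals were used in related problems in \cite{GL}. The closest rigorous results known to us are two-dimensional. They are the construction of the magnetic Laplacian in a white-noise field \cite{MM,BCCKM} and the doubly exponential lower tail of the renormalized self-intersection local time \cite{BC}. Ref.~\cite{BCCKM} also remarks that diamagnetism should improve the spectral tails of the former operator.

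Sec.~\ref{s2} fixes the Feynman rules and Sec.~\ref{s3} gives the Ward identity that is needed. Renormalizability is proved in Sec.~\ref{s4} and the counterterms are evaluated in Sec.~\ref{s5}. The quenched Green's functions are constructed in Sec.~\ref{s6}, and their large proper-time behavior is found in Sec.~\ref{s7}. Sec.~\ref{s8} contains the final remarks, and two estimates are proved in the appendices. The charge is denoted by $g$, with $\alpha=g^2/4\pi$, and $M$ is the $m_P$ of \cite{BCNP}. All calculations are Euclidean.

\section{Transition amplitude}\label{s2}

In the scalar representation in $d$ dimensions, the matrix
\begin{equation}
P=\frac{\beta^\mu\beta_\mu-1}{d-1}
\end{equation}
projects on the scalar component of the DKP field $\psi$. Write $P\psi=\sqrt m\,\phi$ and $(1-P)\psi=\chi/\sqrt m$, and collect these as $\Psi=(\phi,\chi_\mu)$. The amplitude of \cite{BCNP}, in the non-mixing gauge, becomes the integral of $e^{-S_E}$ with
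\begin{equation}\label{action}
S_E=\int\bar\Psi\mathcal K\Psi+\frac12\int A_\mu\Big[wT_{\mu\nu}+\frac{w}{\xi}L_{\mu\nu}+\lambda^2\delta_{\mu\nu}\Big]A_\nu,
\qquad
\mathcal K=\begin{pmatrix}m^2&\pi_\nu\\ \pi_\mu&-\delta_{\mu\nu}\end{pmatrix}.
\end{equation}
Here $\pi_\mu=-i\partial_\mu-gA_\mu$, $w=k^2(1+k^2/M^2)$, and $T$, $L$ are the transverse and longitudinal projectors. The Euclidean $\beta_\mu$ is the coefficient of $\pi_\mu$ in $\mathcal K$. The small photon mass $\lambda$ keeps infrared singularities apart from ultraviolet ones, and no counterterm will depend on it.

Direct multiplication shows that
\begin{equation}\label{inverse}
\mathcal K^{-1}=\begin{pmatrix}G&G\pi_\nu\\ \pi_\mu G&\pi_\mu G\pi_\nu-\delta_{\mu\nu}\end{pmatrix},
\qquad G=(\pi^2+m^2)^{-1}.
\end{equation}
The free meson propagator $S(p)$ is \eqref{inverse} with $\pi=p$. The photon propagator is
\begin{equation}\label{photon}
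D_{\mu\nu}(k)=\frac{\delta_{\mu\nu}}{w+\lambda^2}+(\xi-1)\frac{k_\mu k_\nu(1+k^2/M^2)}{(w+\lambda^2)(w+\xi\lambda^2)} .
\end{equation}
For $\xi>0$ and small $\lambda>0$ its denominators are products of factors $k^2+(\text{mass})^2$ with positive masses.

\section{Ward-Fradkin-Takahashi identities}\label{s3}

Since $S^{-1}$ is linear in the momentum,
\begin{equation}
S(p+k)\,\beta\!\cdot\!k\,S(p)=S(p)-S(p+k).
\end{equation}
Summed over the insertions of a photon on a closed meson loop, the right side telescopes. The two remaining terms cancel after a shift of the loop momentum, which dimensional regularization allows. The loop corrections to the one-particle irreducible (1PI) functions with only photon legs therefore satisfy
\begin{equation}\label{ward}
k_1^{\mu_1}\,\Gamma_{\mu_1\dots\mu_r}(k_1,\dots,k_r)=0 .
\end{equation}
They vanish for odd $r$, because $S_E$ is invariant under $\phi\leftrightarrow\bar\phi$, $\chi\leftrightarrow-\bar\chi$, $A\to-A$. Both properties survive a shift of $m^2$ in $\mathcal K$ and the addition of a term $F_{\mu\nu}^2$.

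\section{Renormalizability}\label{s4}

We use the BPHZ theorem in its dimensional form \cite{BPHZ}, with $d=4-\epsilon$. For Euclidean graphs with massive denominators, minimal subtraction assigns to each 1PI graph a counterterm that is a polynomial in the external momenta. Its degree is at most the superficial degree of divergence $\omega$, and it is zero if $\omega<0$. With all these counterterms in the action, every 1PI function is finite as $\epsilon\to0$ at each loop order. Vacuum graphs are dropped throughout.

The degree must be counted component by component. By \eqref{inverse}, an entry of $S(p)$ has degree $0$, $-1$ or $-2$ according as it has zero, one or two $\phi$ ends. Each vertex has exactly one $\phi$ end, one $\chi$ end and one photon end. Take a 1PI graph with $V$ vertices, $I_\psi$ and $I_\gamma$ internal lines, and $E_\phi$, $E_\chi$, $E_\gamma$ external legs. Its meson lines together have degree $-(V-E_\phi)$, so
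\[
\omega=4(I_\psi+I_\gamma-V+1)-4I_\gamma-(V-E_\phi).
\]
Since $2I_\psi=2V-E_\phi-E_\chi$, this is
\begin{equation}\label{omega}
\omega=4-V-E_\phi-2E_\chi,\qquad V=E_\gamma+2I_\gamma .
\end{equation}

A 1PI loop graph with meson legs has at least two of them and has $I_\gamma\ge1$. Thus $\omega\ge0$ only for the $\phi\phi$ entry of the one-loop self-energy, where $\omega=0$. Without meson legs one needs $V\le4$, and odd $E_\gamma$ is excluded by Sec.~\ref{s3}. The complete list is
\begin{center}
\begin{tabular}{lcc}
function & loops & $\omega$\\ \hline
meson self-energy, $\phi\phi$ entry & 1 & 0\\
photon self-energy & 1 & 2\\
four-photon function & 1 & 0\\
photon self-energy & 2 & 0
\end{tabular}
\end{center}

The first counterterm is a constant times $\bar\Psi P\Psi$. The second is a transverse polynomial of degree two, hence a multiple of $F_{\mu\nu}^2$. The third, summed over graphs, is a constant tensor that obeys \eqref{ward} for all $k_1$, so it vanishes.

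The one-loop counterterms therefore preserve \eqref{ward}. Once they are included, the pole part of the two-loop photon self-energy is a constant transverse tensor, and it vanishes too. No other graph needs an overall subtraction. With the coefficients found in the next section, \emph{all 1PI functions are ultraviolet finite to all orders, for every $\xi>0$, once one adds}
\begin{equation}\label{ct}
S_{\rm ct}=\int\Big[\frac{\delta_3}{4}F_{\mu\nu}^2+\delta m^2\,\bar\Psi P\Psi\Big],
\qquad \delta_3=-\frac{\alpha}{6\pi\epsilon},\qquad \delta m^2=-\frac{3\alpha M^2}{2\pi\epsilon}.
\end{equation}
In particular, no vertex or four-meson counterterm arises at any order, and the cancellations noticed in \cite{BCNP2,RC} are general.

\section{Radiative corrections}\label{s5}

\subsection{The photon self-energy}

Eliminating $\chi$ shows that $\det\mathcal K$ is proportional to $\det(\pi^2+m^2)$. The one-loop polarization is thus that of scalar QED, as found in \cite{BCNP}. It adds to $w$ the term
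\begin{equation}
\frac{\alpha k^2}{4\pi}\int_0^1dx\,(1-2x)^2\Big[\frac2\epsilon-\gamma_E+\ln\frac{4\pi\mu^2}{m^2+x(1-x)k^2}\Big],
\end{equation}
whose pole gives $\delta_3$.

\subsubsection{Effective charge}

At $\lambda=0$, and with the subtraction made at $k=0$, the free and the bubble-summed transverse propagators are
\begin{equation}
\Delta_0=\frac{1}{k^2(1+k^2/M^2)},\qquad
\Delta_1=\frac{1}{k^2(1+k^2/M^2-\Pi_1)},
\end{equation}
where $\Pi_1=\frac{\alpha}{4\pi}\int_0^1dx\,(1-2x)^2\ln[1+x(1-x)k^2/m^2]$. From $x(1-x)\le\frac14$ and $\ln(1+uv)\le u+\ln(1+v)$ one gets
\[
0\le\Pi_1\le\theta\Big(1+\frac{k^2}{M^2}\Big),\qquad
\theta=\frac{\alpha}{12\pi}\max\Big\{1,\ \ln\Big(1+\frac{M^2}{4m^2}\Big)\Big\}.
\]
Whenever $\theta<1$, it follows that
\begin{equation}\label{chain}
\Delta_0\le\Delta_1\le\frac{\Delta_0}{1-\theta},\qquad \Delta_1-\Delta_0=O\big(k^{-6}\ln k\big)\quad(k\to\infty).
\end{equation}
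There is then no Landau pole at spacelike momenta, as is familiar from \cite{LW}. The pole from which \cite{BCNP} infers the restriction $k^2<M^2$ is timelike and does not limit the Euclidean functions.

\subsection{The DKP self-energy}

The one-loop correction to $S^{-1}(p)$ is $\Sigma(p)=-g^2\mu^\epsilon\int\frac{d^dk}{(2\pi)^d}\beta_\mu S(p-k)\beta_\nu D_{\mu\nu}(k)$. With $q=p-k$, its $\phi\phi$ entry is
\begin{equation}
\Sigma_{\phi\phi}=g^2\mu^\epsilon\int\frac{d^dk}{(2\pi)^d}\Big[\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2+m^2}\Big]D_{\mu\nu}(k).
\end{equation}
The bracket is $T_{\mu\nu}(k)+O(1/k)$, so the integrand is $(d-1)M^2/k^4+O(k^{-5})$ for every $\xi$. The pole is $6g^2M^2/(16\pi^2\epsilon)$, which gives $\delta m^2$.\footnote{The pole printed in \cite{BCNP} has the same matrix structure, since $1-\beta^\mu\beta_\mu=-3P$, but its coefficient is $8$ where we find $6$. The cutoff calculation of Sec.~\ref{s6} checks the present value, with $2/\epsilon\leftrightarrow\ln\Lambda^2$.}

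The other entries are finite. A term $\delta_{Z_1}m\bar\psi\psi$ with a numerical $\delta_{Z_1}$ shifts the $\phi\phi$ and $\chi\chi$ entries together, so it cannot cancel this pole. The mass counterterm must be a matrix, as the expression for $\delta_{Z_1}$ in \cite{BCNP} implicitly is. The bare Lagrangian nevertheless keeps its original form in terms of
\[
\psi_0=\big[(m_0/m)^{1/2}P+(m/m_0)^{1/2}(1-P)\big]\psi,\qquad m_0^2=m^2+\delta m^2 .
\]

The other bare parameters are $\alpha_0=\mu^\epsilon\alpha/(1+\delta_3)$ and $M_0^2=(1+\delta_3)M^2$. Holding all three fixed gives $\mu\,d(\alpha M^2)/d\mu=-\epsilon\alpha M^2$. At $\epsilon=0$ one finds, to all orders in minimal subtraction,
\begin{equation}\label{rg}
\mu\frac{d\alpha}{d\mu}=\frac{\alpha^2}{6\pi},\qquad
\mu\frac{d(\alpha M^2)}{d\mu}=0,\qquad
\mu\frac{dm^2}{d\mu}=-\frac{3\alpha M^2}{2\pi}.
\end{equation}

\section{Green's functions beyond perturbation theory}\label{s6}

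From now on $d=4$, $\lambda=0$, $\xi=0$ and $M=1$. The letters $C,c$ denote positive constants that never depend on the cutoffs. The photon is the real Gaussian field whose covariance $D$ has Fourier transform $T_{\mu\nu}\Delta(k)$. Its average is written $\av{\cdot}$. Let $A_\Lambda$ be its part with $|k|\le\Lambda$, which is smooth and divergence free, and let $D_\Lambda$ be the covariance of $A_\Lambda$. We only assume
\begin{equation}\label{hyp}
0\le\Delta(k)\le\frac{C}{k^2(1+k^2)},\qquad
c_\Lambda\equiv\av{|A_\Lambda(0)|^2}=\frac{3}{16\pi^2}\ln(1+\Lambda^2)+O(1).
\end{equation}
This holds for $\Delta_0$, where the $O(1)$ term is zero. By \eqref{chain} it also holds for $\Delta_1$, with the mass in the bubbles kept fixed. For $\Lambda'\ge\Lambda$ it implies
\begin{equation}\label{inc}
c_{\Lambda'}-c_\Lambda\le C\ln\frac{1+\Lambda'^2}{1+\Lambda^2},\qquad
\|\nabla(D_{\Lambda'}-D_\Lambda)\|_2^2\le\frac{C}{1+\Lambda^2}.
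\end{equation}
By the Hausdorff-Young inequality, it also gives $D_\Lambda\to D$ in $L^q(\mathbb R^4)$ for $2<q<\infty$.

Give the open meson lines the bare squared mass $z-g^2c_\Lambda$, which is the cutoff form of \eqref{ct}. Let $H_\Lambda=\pi^2-g^2c_\Lambda$ be the corresponding self-adjoint operator in the field $A_\Lambda$. For a smooth, compactly supported source $f=(f_0,f_\mu)$, Eq.~\eqref{inverse} gives
\begin{equation}\label{sdef}
s_\Lambda(f)\equiv(f,\mathcal K^{-1}f)=\big(F,(H_\Lambda+z)^{-1}F\big)-\sum_\mu\|f_\mu\|^2,\qquad F=f_0+\pi_\mu f_\mu .
\end{equation}
By polarization, all quenched meson Green's functions are linear combinations of averages of products of such quantities.

We shall prove that, \emph{for every $g>0$ and every non-real $z$, $s_\Lambda(f)$ converges as $\Lambda\to\infty$ in $L^q$ of the photon measure, for all $q<\infty$.} Consequently
\begin{equation}\label{green}
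\mathcal G=\lim_{\Lambda\to\infty}\av{s_\Lambda(f^{(1)})\cdots s_\Lambda(f^{(N)})}
\end{equation}
exists for every $N$.

\subsection{The worldline representation}

Let $B$ be Brownian motion from the origin with generator $\partial^2$, and let $\E$ be its expectation. The Feynman-Kac-It\^o formula \cite{FKI} reads
\begin{equation}\label{fki}
W_\Lambda(t)\equiv(F,e^{-tH_\Lambda}F)=e^{tg^2c_\Lambda}\int d^4x\,\E\Big[\bar F(x)F(x+B_t)\,e^{-ig\int_0^tA_\Lambda(x+B)\cdot dB}\Big].
\end{equation}
Let $\mathcal C$ be one of the kernels $D_\Lambda$ or $D_{\Lambda'}-D_\Lambda$. For independent paths $x_i+B^i$ of durations $t_i$, define
\begin{align}
Y^i_t(x)&=\int_0^t\mathcal C(x-B^i_r)\,dB^i_r,\qquad
X_i=\int_0^{t_i}Y^i_s(B^i_s)\cdot dB^i_s,\notag\\
X_{ij}&=\int_0^{t_i}Y^j_{t_j}(x_i-x_j+B^i_s)\cdot dB^i_s\qquad(i\ne j).
\end{align}
Appendix \ref{appA} shows that, for $p\ge2$ and uniformly in the points and times,
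\begin{equation}\label{mom}
\|Y_t(x)\|_p,\ \|Y_t(B_t)\|_p\le Cp\,\|\nabla\mathcal C\|_2,\qquad
\|X_i\|_p,\ \|X_{ij}\|_p\le Cp^{3/2}\sqrt{t_i}\,\|\nabla\mathcal C\|_2 .
\end{equation}
These variables are linear in $\mathcal C$. By \eqref{inc} they converge in every $L^p$ as the cutoff is removed.

Now take $N$ lines, each with its own cutoff $\Lambda_i$, and put $\tau=\sum_it_i$. For fixed paths, the total phase $\Phi=\sum_i\int A_{\Lambda_i}(x_i+B^i)\cdot dB^i$ is Gaussian. To find its variance, write it in terms of the currents $J_t(k)=\int_0^te^{-ik\cdot B}dB$ and apply It\^o's formula to $\bar J_\mu T_{\mu\nu}J_\nu$. The result is
\begin{equation}\label{var}
0\le\tfrac12\av{\Phi^2}=\sum_it_ic_{\Lambda_i}+\Xi,\qquad
\Xi=\sum_iX_i[D_{\Lambda_i}]+\sum_{i<j}X_{ij}[D_{\min(\Lambda_i,\Lambda_j)}].
\end{equation}
The counterterm in \eqref{fki} cancels the first sum exactly, and so
\begin{equation}\label{nline}
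\av{\prod_iW_{\Lambda_i}(t_i)}=\int\prod_id^4x_i\ \E\big[\mathcal P\,e^{-g^2\Xi}\big].
\end{equation}

Here $\mathcal P$ is a polynomial in $g^2$ of degree at most $2N$, supported where each $x_i$ lies in the support of its source. It arises from the fields $A$ contained in the $2N$ factors $F$. By Wick's theorem each such field is contracted either with $\Phi$, giving a factor $Y$ at an endpoint, or with another endpoint, giving a factor $D$.

The factors $Y$ are controlled by \eqref{mom}. A factor $D$ joining two different lines is controlled by $\|D_\Lambda\|_q$, after integration over one of the $x_i$. A factor joining the ends of one line obeys $\E|D_\Lambda(B_t)|^q\le(4\pi t)^{-2}\|D_\Lambda\|_q^q$, and one may take $q\ge4$. By H\"older's inequality, the coefficients of $\mathcal P$ therefore converge in every $L^p$ of points and paths, with norms at most
\begin{equation}\label{pbound}
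C\prod_i\big(1+t_i^{-1/2}\big).
\end{equation}

\subsection{Removal of the cutoff}

Let $\Xi_K$ be $\Xi$ with every $\Lambda_i$ replaced by $\min(\Lambda_i,K)$. The positivity in \eqref{var} gives $\Xi_K\ge-\tau c_K$. Eqs.~\eqref{inc} and \eqref{mom} give $\|\Xi-\Xi_K\|_p\le Cp^{3/2}\sqrt{\tau/(1+K^2)}$. Choose $1+K^2=e^u$ and optimize Markov's inequality in $p$. For all $u\ge0$ and $y>0$ this yields
\begin{equation}\label{nelson}
\mathrm{Prob}\big(-\Xi>C\tau u+y\big)\le C\exp\big[-c\,(y^2e^u/\tau)^{1/3}\big].
\end{equation}
Take $y=1$ and sum over integer $u$. It follows that $e^{-g^2\Xi}$ is bounded in every $L^p$, for any $g$, uniformly in the cutoffs, the points and bounded $\tau$.

Hence \eqref{nline} converges when the $\Lambda_i$ tend to infinity independently. The case $N=2$ shows that the real variable $W_\Lambda(t)$ is Cauchy in $L^2$. Even $N$ gives, for bounded $t$,
\begin{equation}\label{wbound}
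\|W_\Lambda(t)\|_N\le C\big(1+t^{-1/2}\big).
\end{equation}
So $W_\Lambda(t)$ converges in every $L^q$.

To pass to the resolvent, write
\begin{equation}\label{split}
\frac1{E+z}=\int_0^{t_0}dt\,e^{-t(E+z)}+r(E),\qquad r(E)=\frac{e^{-t_0(E+z)}}{E+z}.
\end{equation}
The first term gives $\int_0^{t_0}e^{-zt}W_\Lambda(t)\,dt$, which converges by \eqref{wbound} and dominated convergence.

For the second, let $\varpi(E)=e^{-t_0E/2}+e^{-2t_0E}$. The functions $e^{-tE}/\varpi$ with $t_0/2<t<2t_0$ span a dense subspace of $C_0(\mathbb R)$. Indeed, a finite measure that annihilates them yields a two-sided Laplace transform vanishing on an interval, so the measure is zero. For non-real $z$ the function $r/\varpi$ belongs to $C_0(\mathbb R)$. Given $\eta>0$, there is thus a finite combination of exponentials that differs from $r$ by at most $\eta\varpi$.

By the spectral theorem, $(F,r(H_\Lambda)F)$ then differs from a convergent sequence by at most $\eta[W_\Lambda(t_0/2)+W_\Lambda(2t_0)]$. The bracket is bounded in $L^q$ and $\eta$ is arbitrary. This proves the convergence of $s_\Lambda(f)$.

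\subsection{Relation to the perturbation series}

Let $\Delta$ be fixed, $\mathrm{Re}\,z>0$ and $\mathrm{Im}\,z\ne0$. We show that, \emph{for all $n\ge1$ and $0<g\le1$,}
\begin{equation}\label{gevrey}
\Big|\mathcal G-\sum_{j<n}\mathcal G_j\,g^{2j}\Big|\le C^{n}\,n!\,g^{2n},
\end{equation}
where $\mathcal G_j$ is the sum of the renormalized quenched graphs of order $g^{2j}$ and $C$ does not depend on $n$ or $g$.

Choose $t_0=1/g^2$ in \eqref{split} and $y=1/g^2$ in \eqref{nelson}. For $t_i\le t_0$,
\[
\mathrm{Prob}\big(-g^2\Xi>Cu+1\big)\le C\exp(-ce^{u/3}),
\]
so the bounds on $e^{-g^2\Xi}$ and \eqref{wbound} hold uniformly in $g\le1$. Since
\[
|(F,r(H_\Lambda)F)|\le\frac{e^{-t_0\mathrm{Re}\,z}\,W_\Lambda(t_0)}{|\mathrm{Im}\,z|},
\]
the terms containing $r$ are $O(e^{-\mathrm{Re}\,z/g^2})$. They satisfy the required bound because $e^{-x}\le n!/x^n$ for $x>0$. The constant in \eqref{sdef} only produces terms with fewer lines.

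What remains is \eqref{nline}, integrated against $e^{-z\tau}$ over $[0,t_0]^N$. Multiply each coefficient of $\mathcal P$ by the Taylor expansion of $e^{-g^2\Xi}$, up to total order $g^{2n}$, using
\[
\Big|e^{-x}-\sum_{j<l}\frac{(-x)^j}{j!}\Big|\le(1+e^{-x})\frac{|x|^l}{l!}.
\]
By \eqref{mom}, $\|\Xi^l\|_4/l!\le C^l(l\tau)^{l/2}$. Moreover $(l\tau)^{l/2}e^{-\tau\mathrm{Re}\,z/2}\le C^ll!$, and \eqref{pbound} is integrable against the remaining exponential. The remainder is thus at most $C^nn!\,g^{2n}$.

Finally, extend the integrals in the term of order $j<n$ to all $t_i>0$. This costs at most $C^{j+1}j!\,g^{2j}e^{-t_0\mathrm{Re}\,z/4}\le C^nn!\,g^{2n}$. At finite $\Lambda$ the extended integrals are the proper-time form of the Feynman graphs, counterterm included. They converge as $\Lambda\to\infty$ by the same bounds, which proves \eqref{gevrey}.

\section{The DKP propagator at large proper time}\label{s7}

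Take a purely scalar source $f=f_0$ with $\|f\|=1$. The argument following \eqref{split} shows that the averaged spectral measures of $H_\Lambda$ in the state $f$ converge to a positive measure $\nu$, of mass at most one, with
\begin{equation}\label{spec}
\lim_{\Lambda\to\infty}\av{s_\Lambda(f)}=\int\frac{\nu(dE)}{E+z},\qquad
U(t)\equiv\int e^{-tE}\nu(dE)=\E\big[\gamma(B_t)\,e^{-g^2X_t}\big].
\end{equation}
Here $\gamma(y)=\int\bar f(x)f(x+y)\,d^4x$, and $X_t$ is the one-line variable without cutoff. We shall prove that, \emph{for every $g>0$, as $t\to\infty$,}
\begin{equation}\label{growth}
\ln U(t)=\Theta\,t\ln t+O(t\ln\ln t),\qquad \Theta=\frac{3\alpha M^2}{8\pi}.
\end{equation}
By \eqref{hyp}, $g^2c_K=\Theta\ln K^4+O(1)$. The two bounds below show that the modes that matter are those with $K^4\lesssim t$, up to logarithms.

\subsection{The lower bound}

Jensen's inequality gives $(f,e^{-tH_\Lambda}f)\ge e^{-t(f,H_\Lambda f)}$, where
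\[
(f,H_\Lambda f)=\|\nabla f\|^2+(\text{a term linear in }A_\Lambda)+g^2\int|f|^2\big(|A_\Lambda|^2-c_\Lambda\big).
\]
Apply Jensen's inequality again, to the average over the modes above some $K<\Lambda$. This replaces $\Lambda$ by $K$. The linear term may then be dropped, by the symmetry $A\to-A$ and $\cosh\ge1$. The Gaussian integral that remains is a determinant of Coleman-Weinberg type \cite{CW}:
\begin{equation}
\ln U(t)\ge-t\|\nabla f\|^2+tg^2c_K-\tfrac12\mathrm{Tr}\ln\big(1+2tg^2fD_K\bar f\big).
\end{equation}

Evaluate the trace in the Fourier basis of a fixed cube containing the support of $f$. By concavity it is at most the sum of the logarithms of the diagonal entries. The Fourier transform of $f$ decays rapidly. Hence the diagonal entry of $fD_K\bar f$ at momentum $q$ is at most $C$ for all $q$, and at most $Cc_K|q|^{-6}$ for $|q|>2K$. The trace is therefore at most $CK^4\ln t+Ctc_KK^{-2}$. The choice $K^4=t/\ln t$ makes this $O(t)$ and gives
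\[
\ln U(t)\ge\Theta\,t(\ln t-\ln\ln t)-Ct .
\]

\subsection{The upper bound}

Now set $K^4=t\ln^5t$ and $\Lambda=t^2$. Split $X_t=X^-+X^0+X^+$ according to whether the photon momentum is below $K$, between $K$ and $\Lambda$, or above $\Lambda$. Positivity gives $X^-\ge-tc_K$. Let $\gamma_+$ be $\gamma$ with $|f|$ in place of $f$, so that $|\gamma|\le\gamma_+\le1$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
U(t)\le e^{tg^2c_K}\,\big(\E\,e^{-2g^2X^+}\big)^{1/2}\,\big(\E\,\gamma_+(B_t)e^{-2g^2X^0}\big)^{1/2}.
\end{equation}

For $X^+$, repeat the proof of \eqref{nelson} with an intermediate cutoff $\Lambda'$ given by $1+\Lambda'^2=e^u(1+\Lambda^2)$. One finds
\[
\mathrm{Prob}(-X^+>Ctu+1)\le C\exp(-c\,t\,e^{u/3}).
\]
Summing over integer $u$ gives $\E\,e^{-2g^2X^+}\le e^{Ct}$.

By \eqref{fki} and \eqref{var}, the last expectation in \eqref{cs} equals $\av{(|f|,e^{-th}|f|)}$, where
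\begin{equation}\label{hdef}
h=(-i\partial-a)^2-\sigma^2,\qquad a=\sqrt2\,g(A_\Lambda-A_K),\qquad \sigma^2=\av{|a(0)|^2}.
\end{equation}
By \eqref{hyp}, $c\ln t\le\sigma^2\le C\ln t$ for large $t$.

Let $\Omega$ be a cube of side $\lceil t^2\rceil$ centered at the origin. Paths that leave $\Omega$ contribute at most $Ce^{t\sigma^2-ct^3}$. The other paths give the semigroup of the Dirichlet operator $h_\Omega$ \cite{FKI}, which always obeys $h_\Omega\ge-\sigma^2$. Appendix \ref{appB} shows that
\begin{equation}\label{gap}
\mathrm{Prob}\big(\inf\mathrm{spec}\,h_\Omega<-2\big)\le Ct^8e^{-ct\ln^2t}.
\end{equation}
This probability is much smaller than $e^{-t\sigma^2}$, so the expectation is at most $e^{2t}+o(1)$. Altogether
\[
\ln U(t)\le tg^2c_K+Ct\le\Theta\,t(\ln t+5\ln\ln t)+Ct,
\]
which completes the proof of \eqref{growth}.

\subsection{The spectral tail}

Let $\mathcal N(E)=\nu((-\infty,-E])$. Markov's inequality and the Cauchy-Schwarz inequality give
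\[
\mathcal N(E)\le e^{-tE}U(t),\qquad U(t)\le e^{tE}+\mathcal N(E)^{1/2}U(2t)^{1/2}.
\]
In the first, take $\ln t=E/\Theta-C_1\ln E$ with $C_1$ large. Then \eqref{growth} gives $\mathcal N(E)\le e^{-t}$. In the second, take $\ln t=E/\Theta+C_1\ln E$. Then $e^{tE}\le U(t)/2$, and so $\mathcal N(E)\ge U(t)^2/4U(2t)\ge e^{-Ct\ln t}$. Hence, as $E\to\infty$,
\begin{equation}\label{tail}
\ln\ln\frac1{\mathcal N(E)}=\frac{8\pi E}{3\alpha M^2}+O(\ln E).
\end{equation}

Thus $\int_0^\infty e^{-m^2t}U(t)\,dt$ diverges for every real $m^2$, although each term of its expansion in $g^2$ is finite for $m^2>0$. By \eqref{spec}, $\mathcal N(E)$ is the total weight of the discontinuity of the propagator along the half-line $z\ge E$, and this weight is never zero. It is for this reason that $z$ was kept off the real axis in Sec.~\ref{s6}.

\section{Concluding remarks}\label{s8}

The question raised in \cite{BCNP} has two answers. In perturbation theory the $M$-dependent divergence does not propagate. It comes from one entry of one graph, and together with the one-loop vacuum polarization it exhausts the renormalization of GSDKP. In the quenched theory the same subtraction also removes the cutoff at any coupling.

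Beyond perturbation theory, however, the subtraction leaves a spectrum that is unbounded below. The rate in \eqref{tail} is tied to the exact flow \eqref{rg}, since $4\Theta=|\mu\,dm^2/d\mu|$. Suppose the running squared mass equals $E$ at $\mu=M$ and crosses zero at $\mu_*$. Then \eqref{tail} says that $\ln(1/\mathcal N)$ equals $(\mu_*/M)^4$ up to powers of $E$.

Closed meson loops have been included to all orders in perturbation theory, but non-perturbatively only as bubble chains in the photon lines. A construction with the full meson determinant is not claimed. Nor do these Euclidean results decide the unitarity problem posed by the Podolsky ghost.

\appendix

\section{Stochastic integral estimates}\label{appA}

This appendix proves \eqref{mom}. Two standard inequalities are used. The first is Hardy's inequality in $\mathbb R^4$, $\int|u|^2/|x|^2\le\int|\nabla u|^2$, for $u$ vanishing at infinity. The second is the Burkholder-Davis-Gundy (BDG) inequality $\|Z_t\|_p\le C\sqrt p\,\|[Z]_t^{1/2}\|_p$, for continuous martingales starting at zero and $p\ge2$ \cite{CK}.

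The Green's function of $B$ is $1/(4\pi^2|x|^2)$. Hence, for every $x$,
\[
\E\int_0^\infty|\mathcal C(x-B_r)|^2dr=\int\frac{|\mathcal C(y)|^2\,d^4y}{4\pi^2|x-y|^2}\le\frac{\|\nabla\mathcal C\|_2^2}{4\pi^2}.
\]
Ordering the times and using the Markov property bounds the $n$th moment of this time integral by $n!\,(\|\nabla\mathcal C\|_2^2/4\pi^2)^n$. The BDG inequality then gives $\|Y_t(x)\|_p\le Cp\|\nabla\mathcal C\|_2$.

The kernel $\mathcal C$ is smooth and divergence free. The It\^o integral defining $Y_t(x)$ therefore equals the Stratonovich integral, which changes sign under time reversal. So $-Y_t(B_t)$ is the variable $Y_t(0)$ built from the Brownian motion $r\mapsto B_{t-r}-B_t$, and it obeys the same bound.

Finally, the BDG and Minkowski inequalities give
\[
\|X_i\|_p\le C\sqrt p\,\Big(\int_0^{t_i}\|Y^i_s(B^i_s)\|_p^2\,ds\Big)^{1/2}\le Cp^{3/2}\sqrt{t_i}\,\|\nabla\mathcal C\|_2 .
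\]
For $X_{ij}$ the same step applies conditionally on $B^j$, and $Y^j$ is evaluated at a point independent of $B^j$.

\section{The spectral bound}\label{appB}

This appendix proves \eqref{gap} by Neumann bracketing, a standard device for Lifshitz tails; see \cite{Nak} for random magnetic fields. We use Gaussian concentration \cite{Led}. If $R$ is an $L$-Lipschitz function of white noise, then $\mathrm{Var}\,R\le L^2$ and $\mathrm{Prob}(R>\av R+y)\le e^{-y^2/2L^2}$.

The covariance of $a$ is at most $C/k^4$ and is supported in $|k|\ge K$. A shift of the white noise of unit $L^2$ norm therefore changes $a$ by a field $\delta a$ with
\begin{equation}\label{cm}
\|\delta a\|_2\le CK^{-2},\qquad\|\nabla\delta a\|_2\le CK^{-1}.
\end{equation}

Divide $\Omega$ into unit cubes $Q$, and these into cells $b$ of side $\ell=1/\lceil K^{3/4}\rceil$. Let $\lambda_b$ be the minimum of $\|(\nabla-ia)u\|^2$ over normalized $u\in H^1(b)$. Let $P_b$ project onto the orthogonal complement of the gradients in $L^2(b)$. Put
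\[
n_b=\|a\|_{L^4(b)},\qquad r_b=\ell^{-2}\|a\|_{L^2(b)},\qquad\rho_b=\ell^{-2}\|P_ba\|_{L^2(b)},
\]
so that $\rho_b\le r_b\le n_b/\ell$.

\paragraph{One cell.} We claim that
\begin{equation}\label{cell}
\sqrt{\lambda_b}\ge\rho_b-Cn_b^2/\ell .
\end{equation}
If $n_b$ exceeds a small fixed constant, the right side is negative for $C$ large. Otherwise write the minimizer as $u=u_0+v$, with $u_0$ its mean value. The Sobolev-Poincar\'e inequalities give $\|v\|_4\le C\|\nabla u\|_2$ and $\|v\|_2\le\ell\|\nabla u\|_2$. A constant trial function gives $\sqrt{\lambda_b}\le r_b$. Therefore
\[
\|\nabla u\|_2\le\sqrt{\lambda_b}+\|au\|_2\le2r_b+Cn_b\|\nabla u\|_2 .
\]
It follows that $\|\nabla u\|_2\le4n_b/\ell$ and $\ell^2|u_0|\ge1-4n_b$. Since $P_b\nabla u=0$,
\[
\sqrt{\lambda_b}\ge|u_0|\,\|P_ba\|_2-\|av\|_2\ge(1-4n_b)\rho_b-Cn_b^2/\ell,
\]
which proves \eqref{cell}.

Define $\delta_b=\max(\sigma-\sqrt{\lambda_b},0)\le\sigma$. Using $\min(x,y)\le\sqrt{xy}$ in \eqref{cell} gives $\delta_b\le|\sigma-\rho_b|+C(\sigma/\ell)^{1/2}n_b$. Summing over the cells of one unit cube,
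\begin{equation}\label{RQ}
\Big(\sum_{b\subset Q}\ell^4\delta_b^2\Big)^{1/2}\le R_Q\equiv\Big(\sum_{b\subset Q}\ell^4(\sigma-\rho_b)^2\Big)^{1/2}+C\Big(\sigma\ell^3\sum_{b\subset Q}n_b^2\Big)^{1/2}.
\end{equation}

\paragraph{The mean of $R_Q$.} One has $\av{r_b^2}=\sigma^2$. By \eqref{cm}, $\mathrm{Var}\,r_b\le C\ell^{-4}K^{-4}\le C/K$. Hence $\av{(\sigma-r_b)^2}\le2\,\mathrm{Var}\,r_b\le C/K$.

Because $a$ is divergence free, $a_\nu=\partial_\mu\Gamma_{\mu\nu}$ with $\Gamma_{\mu\nu}=\partial^{-2}(\partial_\mu a_\nu-\partial_\nu a_\mu)$ and $\av{|\Gamma|^2}\le2\sigma^2/K^2$. Choose $\zeta\in C_c^\infty(b)$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le CK$, equal to one outside a boundary layer of width $1/K$. The field $\tilde a_\nu=\partial_\mu(\zeta\Gamma_{\mu\nu})$ is divergence free and compactly supported in $b$, so it lies in the range of $P_b$. It agrees with $a$ outside the layer, whose volume is at most $C\ell^3/K$. Thus
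\[
\av{(r_b-\rho_b)^2}\le\ell^{-4}\av{\|a-\tilde a\|^2_{L^2(b)}}\le\frac{C\sigma^2}{K\ell}\le C\sigma^2K^{-1/4}.
\]
Also $\av{n_b^2}\le C\sigma^2\ell^2$. Together these give $\av{R_Q}\le C\sigma^{3/2}K^{-1/8}$.

\paragraph{Concentration.} On each cell, $\|\delta a\|_4\le C(\|\nabla\delta a\|_2+\ell^{-1}\|\delta a\|_2)$. By \eqref{cm}, the Lipschitz constant of $R_Q$ is therefore at most
\[
CK^{-2}+C(\sigma\ell^3)^{1/2}K^{-1}\le CK^{-2}
\]
for large $t$. Fix a small $\eta>0$. For large $t$ one has $\av{R_Q}\le\eta\sigma^{-3}$, and so
\[
\mathrm{Prob}\big(R_Q>2\eta\sigma^{-3}\big)\le e^{-cK^4/\sigma^6}\le e^{-ct\ln^2t}.
\]
There are at most $Ct^8$ unit cubes in $\Omega$. It remains to show that $h_\Omega\ge-2$ when all of them have $R_Q\le2\eta\sigma^{-3}$.

\paragraph{The form bound.} Let $u\in C_c^\infty(\Omega)$. Bound a fraction $\sigma^{-2}$ of its kinetic energy by the diamagnetic inequality $|(\nabla-ia)u|\ge|\nabla|u||$. Bound the rest cell by cell, using $\lambda_b\ge\sigma^2-2\sigma\delta_b$. This gives
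\[
(u,hu)\ge\sigma^{-2}\|\nabla|u|\|^2-\|u\|^2-2\sigma\sum_b\delta_b\|u\|^2_{L^2(b)} .
\]
By \eqref{RQ}, the Cauchy-Schwarz inequality and the embedding $H^1(Q)\subset L^4(Q)$,
\[
2\sigma\sum_{b\subset Q}\delta_b\|u\|_{L^2(b)}^2\le2\sigma R_Q\|u\|^2_{L^4(Q)}\le C\eta\,\sigma^{-2}\big(\|\nabla|u|\|^2_{L^2(Q)}+\|u\|^2_{L^2(Q)}\big).
\]
Choose $\eta$ with $C\eta\le1$ and sum over $Q$. The result is $(u,hu)\ge-(1+\sigma^{-2})\|u\|^2\ge-2\|u\|^2$, which proves \eqref{gap}.

\end{document}
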